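\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\XMod}{\mathbf{XMod}}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\NH}{{\rm (NH)}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\cop}[2]{\tbinom{#1}{#2}}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\title[The Brown--Loday equations]{The Brown--Loday equations\\ in semi-abelian categories}
\author{Claude}
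\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two groups acting on each other come from crossed modules over a common base precisely when they satisfy two equations due to Brown and Loday. We prove that the same holds in every semi-abelian category. This improves a theorem of di~Micco and Van der Linden, which requires the \emph{Smith is Huq} condition and a longer list of axioms. We extend the criterion to any finite number of objects. We also show that the Peiffer product of Cigoli, Mantovani and Metere always computes the coproduct of two crossed modules, and we characterise the categories in which the Peiffer product of di~Micco and Van der Linden does so.
\end{abstract}

\maketitle

\section*{Introduction}

In their work on the non-abelian tensor product~\cite{BL84,BL87}, Brown and Loday call actions of two groups $M$ and $N$ on each other \emph{compatible} when
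\begin{equation}\label{eq:groups}
{}^{({}^{m}n)}m'={}^{mnm^{-1}}m'\qquad\text{and}\qquad{}^{({}^{n}m)}n'={}^{nmn^{-1}}n'
\end{equation}
for all $m$, $m'\in M$ and $n$, $n'\in N$. This happens exactly when the actions are induced by two crossed modules $M\to L$ and $N\to L$. The analogous theory for Lie algebras is developed in~\cite{Ell91,Khm99,DiM19}. Di~Micco and Van der Linden~\cite{dMVdL20} extended the characterisation to semi-abelian categories, at a double cost. The category has to satisfy the \emph{Smith is Huq} condition \SH. Moreover, the equations~\eqref{eq:groups} are replaced by the requirement that there exist actions of $M+N$ on $M$ and on $N$ for which eight diagrams commute. Two of these involve ternary cosmash products, and two others implicitly contain further conditions of higher order. The role of these extra conditions is left open in~\cite{dMVdL20}.

The aim of this article is to remove both restrictions. Our main result, Theorem~\ref{thm:main}, says that \emph{in an arbitrary semi-abelian category, two mutual actions are induced by crossed modules over a common base if and only if they satisfy the internal form of~\eqref{eq:groups}}. Crossed modules are meant in the sense of Janelidze~\cite{Jan03}, so that they correspond to internal groupoids whether or not \SH\ holds. The two equations turn out to be equivalent to the full list of axioms of~\cite{dMVdL20}.

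The proof starts from the observation that $M+N$ always acts on $M$, through conjugation in $M\rtimes N$. The question is whether this action descends to the Peiffer product $M\bowtie N$. We answer it with the commutator calculus of Hartl, Loiseau and Van der Linden~\cite{HL13,HVdL13}. If $J$ is the kernel of $M\rtimes N\to M\bowtie N$, then the obstructions are the commutators $[J,M]$ and $[J,M,M\rtimes N]$. The second is the kind of term which \SH\ is normally used to dispose of. Here it can be reduced to $[J,M,N]$, and the Brown--Loday equation already forces that commutator to vanish. For three or more objects a similar criterion holds, but the equations need extra parameters, which in general cannot be omitted.

We then consider the Peiffer product of two $L$-crossed modules. For groups it is their coproduct~\cite{Bro84,GH89}. Cigoli, Mantovani and Metere defined an internal Peiffer product and proved that it is the coproduct in any algebraically coherent category which satisfies a condition called (UA)~\cite[Theorem~5.2]{CMM17}. We show that neither hypothesis is needed. The Peiffer product $M\bowtie N$ of~\cite{dMVdL20} agrees with theirs under algebraic coherence, and~\cite{dMVdL20} ends by asking whether $L$ acts on it in general. We prove that $L$ always acts on $M\bowtie N$, compatibly with its actions on $M$ and $N$, if and only if Higgins commutators of normal subobjects are normal. This is the condition \NH\ of~\cite{CGVdL15a}. Furthermore, $M\bowtie N$ is always the coproduct if and only if both \SH\ and \NH\ hold.

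\subsection*{Structure of the text}
Section~\ref{sec:prelim} recalls what we need about actions, commutators and crossed modules, and gives a criterion for an action to descend along a quotient. In Section~\ref{sec:coproduct} we study the canonical action of a coproduct on one of its summands. The key step of the article is Proposition~\ref{prop:key}.

In Section~\ref{sec:main} we state the Brown--Loday equations and prove Theorem~\ref{thm:main}. Example~\ref{ex:two} shows that two natural weakenings of compatibility are insufficient. Section~\ref{sec:peiffer} compares the two Peiffer products with the coproduct of crossed modules (Theorems~\ref{thm:coproduct} and~\ref{thm:sharp}). Section~\ref{sec:families} treats finite families (Theorem~\ref{thm:families}).

\section{Preliminaries on actions and commutators}\label{sec:prelim}

Throughout, $\A$ is a semi-abelian category~\cite{JMT02}. We use the following facts from~\cite{BB04} without comment. The kernel and the section of a split extension are jointly extremally epimorphic. Every regular epimorphism is the cokernel of its kernel. Finite joins of normal subobjects are normal, and so are direct images of normal subobjects along regular epimorphisms. We write $\cop{f}{g}$ for a morphism out of a coproduct and $\langle f,g\rangle$ for a morphism into a product or pullback, and we identify $A+B$ with $B+A$.

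\subsection{Internal actions}
Let $k_{B,X}\colon B\flat X\to B+X$ be the kernel of $\cop{1}{0}\colon B+X\to B$. An \emph{action} of $B$ on $X$ is an algebra $\xi\colon B\flat X\to X$ for the monad $B\flat(-)$. By~\cite{BJ98,BJK05}, actions are equivalent to split extensions
\[
\xymatrix{X\ar[r]^-{k} & X\rtimes B\ar@<2pt>[r]^-{d} & B.\ar@<2pt>[l]^-{e}}
\]
We regard $X$ and $B$ as subobjects of $X\rtimes B$. The morphism $\sigma_\xi=\cop{e}{k}\colon B+X\to X\rtimes B$ is the coequaliser of $k_{B,X}$ and $i_X\xi$. Since $d\sigma_\xi=\cop{1}{0}$ and $\sigma_\xi k_{B,X}=k\xi$, we have
\begin{equation}\label{eq:kernel}
\Ker(\sigma_\xi)=\Ker(\xi)\leq B\flat X.
\end{equation}

For $f\colon A\to B$, the \emph{pullback action} is $f^*\xi=\xi\circ(f\flat 1_X)$. The induced morphism $1\rtimes f\colon X\rtimes A\to X\rtimes B$ is a pullback of $f$. Hence its kernel is $\Ker(f)$, and it is a regular epimorphism if $f$ is. In that case $f\flat 1_X$ is a regular epimorphism too (see~\cite{dMVdL20}), so that $f^*\xi=f^*\xi'$ implies $\xi=\xi'$. We say that an action \emph{descends} along a regular epimorphism $f$ when it is of the form $f^*\xi$.

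A normal subobject $k\colon X\to E$ carries the \emph{conjugation action} $\chi^E_X$ of $E$, and we put $\chi_X=\chi^X_X$. For any $f\colon T\to E$ we have
\begin{equation}\label{eq:conj}
k\circ f^*\chi^E_X=\cop{f}{k}\circ k_{T,X}.
\end{equation}
It follows that $\xi=e^*\chi^{X\rtimes B}_X$. It also follows that if $X$ is normal in both $E$ and $E'$, and $f\colon E\to E'$ restricts to $1_X$, then
\begin{equation}\label{eq:nat}
\chi^E_X=f^*\chi^{E'}_X.
\end{equation}

\subsection{Higgins commutators}
For $n\in\{2,3\}$, the \emph{cosmash product} $K_1\diamond\cdots\diamond K_n$ is the intersection of the kernels of the $n$ morphisms out of $K_1+\cdots+K_n$ which delete one summand. When the $K_i$ are subobjects of $E$, its image in $E$ is the \emph{Higgins commutator} $[K_1,\dots,K_n]$. The object $B\flat X$ is the join of $B\diamond X$ and $X$. We need the following results from~\cite{MM10}, \cite{HL13} and~\cite[Sections~2, 4 and~5]{HVdL13}.
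\begin{enumerate}
\item[(C1)] Commutators are symmetric, monotone and preserved by direct images, and they vanish when an entry does. In particular, a commutator is contained in every normal subobject which contains one of its entries.
\item[(C2)] $[K,H\vee H']=[K,H]\vee[K,H']\vee[K,H,H']$.
\item[(C3)] $K\leq E$ is normal if and only if $[K,E]\leq K$. The commutator $[K,H]$ is normal in $K\vee H$.
\item[(C4)] If $K$ and $H$ are normal in $E$, then so is $[K,H]^{\Sm}=[K,H]\vee[K,H,E]$. It is the normalisation of the Smith commutator. The condition \SH\ holds if and only if $[K,H]=0$ implies $[K,H,E]=0$ for all such $K$ and $H$.
\item[(C5)] A reflexive graph $d$, $c\colon E\rightrightarrows L$ is an internal groupoid if and only if $[\Ker(d),\Ker(c)]^{\Sm}=0$.
\end{enumerate}

The next two lemmas are consequences of this calculus.

\begin{lemma}\label{lem:absorb}
Any subobjects $J$, $X$, $B$ of an object $E$ satisfy
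\[
[J,X,X\vee B]\leq[J,X]\vee[J,X,B].
\]
\end{lemma}
\begin{proof}
Let $I\leq J+X+B$ be the intersection of the kernels of the morphisms which delete $J$ and $X$, respectively. Deleting $B$ induces a split epimorphism $I\to J\diamond X$ with kernel $J\diamond X\diamond B$. Hence $I$ is the join of $J\diamond X$ and $J\diamond X\diamond B$. On the other hand, by (C1), the commutator $[J,X,X\vee B]$ computed in $J+X+B$ is contained in $I$. Now take images in $E$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\zeta$ be an action of $B$ on $X$, and let $H$ be normal in $B$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\zeta$ descends along $q\colon B\to B/H$;
\item[(ii)] $H$ is normal in $E=X\rtimes B$;
\item[(iii)] $[H,X]=0=[H,X,B]$ in $E$.
\end{enumerate}
In particular, an action which descends to $B/H$ and to $B/H'$ descends to $B/(H\vee H')$.
\end{lemma}
\begin{proof}
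If (i) holds, then $H$ is the kernel of $1\rtimes q$, which gives (ii). Conversely, assume (ii). Then $d$ and $e$ induce a split epimorphism $E/H\to B/H$. Its kernel is the image of $d^{-1}(H)=X\vee H$, which is isomorphic to $X$ because $X\wedge H=0$. So $E\to E/H$ is a morphism of split extensions which is the identity on kernels, and (i) follows.

If (ii) holds, then both commutators in (iii) lie in $H\wedge X=0$. If (iii) holds, then $[H,E]=[H,B]\leq H$ by (C2), so that $H$ is normal by (C3). The last statement follows from (ii).
\end{proof}

\subsection{Crossed modules}
Let $\xi$ be an action of $L$ on $M$ and $\mu\colon M\to L$ a morphism. The pair $(\mu,\xi)$ is a \emph{precrossed module} when
\begin{equation}\label{eq:precrossed}
\mu\xi=\cop{1}{\mu}\circ k_{L,M}.
\end{equation}
Equivalently, there is a morphism $c\colon M\rtimes L\to L$ with $ce=1_L$ and $ck=\mu$. It is a \emph{crossed module} when, in addition,
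\begin{equation}\label{eq:crossed}
\chi^{M\rtimes L}_M=c^*\xi.
\end{equation}
The assignment $(\mu,\xi)\mapsto(M\rtimes L,d,c,e)$ is an equivalence between precrossed modules over $L$ and reflexive graphs over $L$. Under this equivalence, the full subcategory $\XMod_L(\A)$ of crossed modules corresponds to the internal groupoids: see~\cite{Jan03} and~\cite[Section~5]{HVdL13}. When \SH\ holds, \eqref{eq:crossed} reduces to the Peiffer condition $\chi_M=\mu^*\xi$~\cite{MFVdL12}, which is the definition used in~\cite{dMVdL20}.

\begin{lemma}\label{lem:quotient}
Let $k\colon X\to G$ be a normal monomorphism and $p\colon G\to P$ a regular epimorphism. If $\zeta$ is an action of $P$ on $X$ such that $p^*\zeta=\chi^G_X$, then $(pk,\zeta)$ is a crossed module.
\end{lemma}
\begin{proof}
Put $l=pk$. By~\eqref{eq:conj},
\[
l\zeta\circ(p\flat 1)=pk\chi^G_X=\cop{p}{l}\circ k_{G,X}=\cop{1}{l}\circ k_{P,X}\circ(p\flat 1).
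\]
Since $p\flat 1$ is an epimorphism, $(l,\zeta)$ is a precrossed module. Taking $p=1_G$ shows that $(k,\chi^G_X)$ is one as well. Let $c_P\colon X\rtimes P\to P$ and $c_G\colon X\rtimes G\to G$ be the induced morphisms, and put $r=1\rtimes p$. Then $c_Pr=pc_G$, as we may check on $X$ and on~$G$. Applying~\eqref{eq:nat} to $r$ and to $c_G$ gives
\[
r^*\chi^{X\rtimes P}_X=\chi^{X\rtimes G}_X=c_G^*\chi^G_X=c_G^*p^*\zeta=r^*c_P^*\zeta.
\]
As $r$ is a regular epimorphism, \eqref{eq:crossed} follows.
\end{proof}

\section{The coproduct action}\label{sec:coproduct}

In this section $\xi$ is an action of $B$ on $X$. We write $G=X\rtimes B$ and $\sigma=\sigma_\xi$.

\begin{defi}
The \emph{coproduct action} of $\xi$ is the action $\gamma=\gamma_\xi=\sigma^*\chi^G_X$ of $B+X$ on $X$.
\end{defi}

It satisfies $i_B^*\gamma=\xi$ and $i_X^*\gamma=\chi_X$. The morphism $\gamma$ already occurs in Janelidze's definition of a crossed module~\cite{Jan03}, where~\eqref{eq:crossed} appears in the equivalent form $\gamma_\xi=\cop{1}{\mu}^*\xi$. The kernel of $\sigma$ is the twisted cosmash product of~\cite{DVdL23}. For a study of actions of semi-direct products in terms of actions of coproducts, see~\cite{Duv26}.

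\begin{lemma}\label{lem:induced}
Suppose that $\xi=f^*\xi^L$, where $f\colon B\to L$ is a morphism and $(\mu\colon X\to L,\xi^L)$ is a crossed module. Then
\[
\gamma=\cop{f}{\mu}^*\xi^L\qquad\text{and}\qquad\cop{f}{\mu}\circ k_{B,X}=\mu\xi.
\]
In particular, $\cop{f}{\mu}$ vanishes on $\Ker(\sigma)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:nat} and~\eqref{eq:crossed}, $\gamma$ is the pullback of $\xi^L$ along $c\circ(1\rtimes f)\circ\sigma=\cop{f}{\mu}$. The second equality is~\eqref{eq:precrossed} composed with $f\flat 1_X$. The last claim follows from~\eqref{eq:kernel}.
\end{proof}

Let $E=X\rtimes_\gamma(B+X)$. In this object, the letter $X$ will always refer to the kernel of the projection onto $B+X$. By~\eqref{eq:conj} and the description of $E$ as a coequaliser, there is a morphism
\[
\pi\colon E\to G
\]
which restricts to $k$ on $X$ and to $\sigma$ on $B+X$.

\begin{lemma}\label{lem:translate}
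Let $H$ be normal in $B+X$, and put $J=\sigma(H)\leq G$.
\begin{enumerate}
\item[(a)] The restriction of $\gamma$ to $H$ is the trivial action if and only if $[J,X]=0$.
\item[(b)] $\gamma$ descends to $(B+X)/H$ if and only if $[J,X]=0=[J,X,B]$.
\item[(c)] If \SH\ holds, then $[J,X]=0$ implies $[J,X,B]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The commutators $[H,X]$ and $[H,X,B+X]$ in $E$ are contained in $X$, on which $\pi$ is a monomorphism. So each of them vanishes if and only if its image under $\pi$ does. These images are $[J,X]$ and $[J,X,G]$.

An action of $H$ on $X$ is trivial precisely when it vanishes on $H\diamond X$, which proves~(a). Since $G=X\vee B$, Lemma~\ref{lem:absorb} gives
\[
[J,X,B]\leq[J,X,G]\leq[J,X]\vee[J,X,B].
\]
Hence (b) follows from Lemma~\ref{lem:descent}. Finally, $J$ and $X$ are normal in $G$, so that (c) follows from (C4).
\end{proof}

We can now show that descent of $\gamma$ may be tested after pulling back to any object whose image contains $B$.

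\begin{prop}\label{prop:key}
Let $u\colon T\to B+X$ and $v\colon T\to T'$ be morphisms, and let $\theta$ be an action of $T'$ on $X$ such that $u^*\gamma=v^*\theta$. Let $H$ be a normal subobject of $B+X$ with $H\leq u(\Ker(v))$. If $B\leq u(T)$, or if \SH\ holds, then $\gamma$ descends to $(B+X)/H$.
\end{prop}
\begin{proof}
Form $X\rtimes T$ with respect to the action $u^*\gamma=v^*\theta$. In this object $W=\Ker(v)$ is normal, being the kernel of $1\rtimes v$. So $[W,X]=0=[W,X,T]$ by Lemma~\ref{lem:descent}. Taking images along $\pi\circ(1\rtimes u)\colon X\rtimes T\to G$, we find
\[
[\sigma u(W),X]=0=[\sigma u(W),X,\sigma u(T)].
\]
Since $J=\sigma(H)$ is contained in $\sigma u(W)$, we have $[J,X]=0$. If $B\leq u(T)$, the second equality gives $[J,X,B]=0$. If \SH\ holds, the same follows from Lemma~\ref{lem:translate}(c). In either case Lemma~\ref{lem:translate}(b) applies.
\end{proof}

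\section{Compatible actions and the Brown--Loday equations}\label{sec:main}

Let $\xi^N_M\colon N\flat M\to M$ and $\xi^M_N\colon M\flat N\to N$ be actions. We write $\sigma_M\colon M+N\to M\rtimes N$ and $\sigma_N\colon M+N\to N\rtimes M$ for the associated quotients, $K_M$ and $K_N$ for their kernels, and $\gamma_M$ and $\gamma_N$ for the coproduct actions of $M+N$ on $M$ and on $N$.

\begin{defi}\label{def:BL}
The given actions satisfy the \emph{Brown--Loday equations} when
\begin{equation}\tag{BL}\label{eq:BL}
k_{M,N}^*\gamma_M=(\xi^M_N)^*\xi^N_M\qquad\text{and}\qquad k_{N,M}^*\gamma_N=(\xi^N_M)^*\xi^M_N.
\end{equation}
In other words, the following squares commute.
\[
\xymatrix@C=3.2em{
(M\flat N)\flat M\ar[r]^-{k_{M,N}\flat 1}\ar[d]_-{\xi^M_N\flat 1} & (M+N)\flat M\ar[d]^-{\gamma_M}\\
N\flat M\ar[r]_-{\xi^N_M} & M}
\qquad
\xymatrix@C=3.2em{
(N\flat M)\flat N\ar[r]^-{k_{N,M}\flat 1}\ar[d]_-{\xi^N_M\flat 1} & (M+N)\flat N\ar[d]^-{\gamma_N}\\
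M\flat N\ar[r]_-{\xi^M_N} & N}
\]
\end{defi}

\begin{ex}
The group $M\flat N$ is generated by the elements $mnm^{-1}$, and two actions of a group agree when they agree on generators. So for groups, \eqref{eq:BL} is precisely~\eqref{eq:groups}. This diagrammatic reading of~\eqref{eq:groups} is taken from~\cite{dMVdL20}, where it is used in the case of groups only.
\end{ex}

We recall two definitions from~\cite{dMVdL20}. Both make sense without \SH. Consider the parallel pair
\[
u_0=\cop{k_{N,M}}{k_{M,N}},\quad v_0=\xi^N_M+\xi^M_N\colon(N\flat M)+(M\flat N)\rightrightarrows M+N.
\]
Its coequaliser $q\colon M+N\to M\bowtie N$ is the \emph{Peiffer product}. It is the pushout of $\sigma_M$ and $\sigma_N$, so that $\Ker(q)=K_M\vee K_N$. We put $l_M=qi_M$ and $l_N=qi_N$. We write $J_M=\sigma_M(\Ker(q))$ and $J_N=\sigma_N(\Ker(q))$ for the kernels of the induced morphisms $M\rtimes N\to M\bowtie N$ and $N\rtimes M\to M\bowtie N$.

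The two actions are \emph{compatible} when there is an action $\zeta_M$ of $M+N$ on $M$ such that
\begin{gather}
i_M^*\zeta_M=\chi_M,\qquad i_N^*\zeta_M=\xi^N_M,\qquad\zeta_M=\xi^N_M\nabla\ \text{ on }M\diamond N\diamond M,\tag{CA.0}\label{eq:CA0}\\
u_0^*\zeta_M=v_0^*\zeta_M,\tag{CA.M}\label{eq:CAM}
\end{gather}
as well as an action $\zeta_N$ of $M+N$ on $N$ which satisfies the symmetric conditions. Here $M\diamond N\diamond M$ is viewed as a subobject of $(M+N)\flat M$. The morphism $\nabla\colon M+N+M\to M+N$ identifies the two copies of $M$, and sends $M\diamond N\diamond M$ into $N\diamond M\leq N\flat M$.

\begin{prop}\label{prop:CA0}
For any action $\xi^N_M$, the equations~\eqref{eq:CA0} have exactly one solution, namely $\zeta_M=\gamma_M$.
\end{prop}
\begin{proof}
We already know that $\gamma_M$ satisfies the first two equations. By~\eqref{eq:conj}, $k\gamma_M$ is the restriction of $\cop{\sigma_M}{k}=\sigma_M\nabla$ to $(M+N)\flat M$. Since $\sigma_M$ equals $k\xi^N_M$ on $N\flat M$, the third equation holds too. Uniqueness was observed in~\cite{dMVdL20}: by (C2), the object $(M+N)\flat M$ is the join of $M\flat M$, $N\flat M$ and $M\diamond N\diamond M$.
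\end{proof}

We say that the given actions are \emph{induced} by crossed modules $(\mu\colon M\to L,\xi^L_M)$ and $(\nu\colon N\to L,\xi^L_N)$ when $\xi^N_M=\nu^*\xi^L_M$ and $\xi^M_N=\mu^*\xi^L_N$.

\begin{thm}\label{thm:main}
For actions $\xi^N_M$ and $\xi^M_N$ in any semi-abelian category, the following are equivalent:
\begin{enumerate}
\item[(i)] they satisfy the Brown--Loday equations;
\item[(ii)] $\gamma_M$ and $\gamma_N$ descend along $q\colon M+N\to M\bowtie N$;
\item[(iii)] they are induced by crossed module structures on $l_M$ and $l_N$;
\item[(iv)] they are induced by two crossed modules over some object $L$;
\item[(v)] they are compatible in the sense of~\cite{dMVdL20};
\item[(vi)] $[J_M,M]=0=[J_M,M,N]$ in $M\rtimes N$, and $[J_N,N]=0=[J_N,N,M]$ in $N\rtimes M$.
\end{enumerate}
\end{thm}
\begin{proof}
By symmetry, in each step we only treat the action on $M$.

(i)$\Rightarrow$(ii). We apply Proposition~\ref{prop:key} with $X=M$, $B=N$ and
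\[
T=M\flat N,\qquad u=k_{M,N},\qquad v=\xi^M_N,\qquad\theta=\xi^N_M,\qquad H=K_N.
\]
The hypothesis $u^*\gamma_M=v^*\theta$ is the first equation in~\eqref{eq:BL}. We have $K_N=u(\Ker(v))$ by~\eqref{eq:kernel}, and $N\leq M\flat N$. So $\gamma_M$ descends to $(M+N)/K_N$. By its definition it also descends to $(M+N)/K_M$. By Lemma~\ref{lem:descent} it descends to $(M+N)/(K_M\vee K_N)=M\bowtie N$.

(ii)$\Rightarrow$(iii). Write $\gamma_M=q^*\zeta$ and $q=p\sigma_M$. Since $\sigma_M$ is a regular epimorphism, $p^*\zeta=\chi^{M\rtimes N}_M$. By Lemma~\ref{lem:quotient}, $(l_M,\zeta)$ is a crossed module. Furthermore, $l_N^*\zeta=i_N^*\gamma_M=\xi^N_M$.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Lemma~\ref{lem:induced}, applied to each of the two crossed modules, gives $\gamma_M=\cop{\mu}{\nu}^*\xi^L_M$ and $\cop{\mu}{\nu}\circ k_{M,N}=\nu\xi^M_N$. Hence
\[
k_{M,N}^*\gamma_M=(\nu\xi^M_N)^*\xi^L_M=(\xi^M_N)^*\xi^N_M.
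\]

(ii)$\Rightarrow$(v). The action $\gamma_M$ satisfies~\eqref{eq:CA0} by Proposition~\ref{prop:CA0}. It satisfies~\eqref{eq:CAM} because $qu_0=qv_0$.

(v)$\Rightarrow$(i). By Proposition~\ref{prop:CA0}, $\zeta_M=\gamma_M$. Pulling back~\eqref{eq:CAM} to the summand $M\flat N$ gives $k_{M,N}^*\gamma_M=(i_N\xi^M_N)^*\gamma_M=(\xi^M_N)^*\xi^N_M$.

(ii)$\Leftrightarrow$(vi) is Lemma~\ref{lem:translate}(b) for $H=\Ker(q)$.
\end{proof}

The main theorem of~\cite{dMVdL20} is the equivalence of (iv) and (v) under \SH. The universal property of the Peiffer product proved there also extends to the general case.

\begin{cor}\label{cor:initial}
If the given actions are induced by crossed modules $(\mu,\xi^L_M)$ and $(\nu,\xi^L_N)$, then there is a unique $\varphi\colon M\bowtie N\to L$ with $\varphi l_M=\mu$ and $\varphi l_N=\nu$. The actions of $M\bowtie N$ on $M$ and $N$ constructed above are $\varphi^*\xi^L_M$ and $\varphi^*\xi^L_N$.
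\end{cor}
\begin{proof}
By Lemma~\ref{lem:induced}, $\cop{\mu}{\nu}$ vanishes on $K_M$ and $K_N$, so it factors as $\varphi q$. The same lemma gives $\gamma_M=q^*\varphi^*\xi^L_M$ and $\gamma_N=q^*\varphi^*\xi^L_N$.
\end{proof}

\begin{cor}\label{cor:SH}
Under \SH, two actions are compatible if and only if $\Ker(q)$ acts trivially on $M$ and on $N$, via $\gamma_M$ and $\gamma_N$.
\end{cor}
\begin{proof}
Combine Lemma~\ref{lem:translate}(a) and (c) with condition (vi).
\end{proof}

Unlike Theorem~\ref{thm:main}, this last statement can fail without \SH.

\begin{ex}\label{ex:two}
Let $\mathcal{V}$ be the semi-abelian variety of vector spaces over a field $\K$ equipped with a trilinear operation $t$. Take $M=\K a$ and $N=\K x$ with $t=0$; these are abelian objects. Let $M$ act trivially on $N$. Let $N$ act on $M$ in such a way that the only non-zero product of basis vectors in $M\rtimes N$ is $t(a,a,x)=a$.

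Since $t(a,a,x)=0$ in $N\rtimes M=N\times M$, the element $a$ vanishes in $M\bowtie N$. So $M\bowtie N=N$, $q=\cop{0}{1}$, and both $J_M$ and $J_N$ are $M$. Therefore $[J_M,M]=0=[J_N,N]$, which means that $\Ker(q)$ acts trivially on $M$ and $N$. However, $a=t(a,a,x)$ lies in $[J_M,M,N]$, so the actions are not compatible.

The same example shows that the ternary equation in~\eqref{eq:CA0} cannot simply be deleted. Indeed, $\zeta_M=q^*\xi^N_M$ satisfies the first two equations in~\eqref{eq:CA0} as well as~\eqref{eq:CAM}, and the trivial action $\zeta_N=\gamma_N$ satisfies all the symmetric conditions. Finally, the second equation in~\eqref{eq:BL} holds here, so neither Brown--Loday equation implies the other.
\end{ex}

\begin{rmk}
We do not determine the categories in which the first two equations of~\eqref{eq:CA0} force the third, a question raised in~\cite{dMVdL20}. By Proposition~\ref{prop:CA0}, the answer has no bearing on which actions are compatible: the ternary equation only serves to select the action $\gamma_M$.
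\end{rmk}

\section{The Peiffer product and the coproduct of crossed modules}\label{sec:peiffer}

We now fix crossed modules $\mu\colon M\to L$ and $\nu\colon N\to L$, and let $M$ and $N$ act on each other by the induced actions. Let $R=M\rtimes L$ and $S=N\rtimes L$ be the associated groupoids, with structure maps $d_R$, $c_R$, $e_R$ and $d_S$, $c_S$, $e_S$. In any groupoid we write $x*y$ for the composite of generalised elements such that $c(x)=d(y)$. Let $\iota\colon S\to S$ be the inversion, and put $N^-=\Ker(c_S)=\iota(N)$.

\subsection{The graph of composable pairs}
Let $Q=R\times_LS$ be the pullback of $c_R$ and $d_S$, with projections $\pi_R$ and $\pi_S$. It is a reflexive graph over $L$ via
\[
d=d_R\pi_R,\qquad c=c_S\pi_S,\qquad e=\langle e_R,e_S\rangle.
\]
We also put $b=c_R\pi_R=d_S\pi_S$. There are morphisms of reflexive graphs
\[
s_R=\langle 1,e_Sc_R\rangle\colon R\to Q\qquad\text{and}\qquad s_S=\langle e_Rd_S,1\rangle\colon S\to Q.
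\]
They are jointly extremally epimorphic, since $s_R$ is a section of $\pi_R$ and $s_S(N)=\Ker(\pi_R)$.

Write $D=\Ker(d)$ and $C=\Ker(c)$. The object $D$ is the pullback of $d_S$ along $\mu$. Hence $D=N\rtimes M$, where $M$ and $N$ are included via $s_R$ and $s_S$. Conjugation in $Q$ makes $L$ act on $D\leq M\times S$ componentwise, so the precrossed module corresponding to $Q$ is the one of~\cite[Proposition~3.2]{CMM17}. The idea of building the coproduct as a quotient of this semi-direct product goes back to Brown~\cite{Bro84}.

\begin{lemma}\label{lem:DC}
In $Q$ we have
\[
[D,C]=[s_R(M),s_S(N^-)]\qquad\text{and}\qquad[D,C,Q]=[s_R(M),s_S(N^-),Q].
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:conj} and~\eqref{eq:crossed}, for $f\colon U\to R$ the restriction of $\cop{f}{k}\colon U+M\to R$ to $U\flat M$ depends only on $c_Rf$. The same holds for $S$ and $N$. Applying $\iota$, we see that for $f\colon U\to S$, the restriction to $U\flat N^-$ of the induced morphism $U+N^-\to S$ depends only on $d_Sf$.

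Let $w\colon D+C+Q\to Q$ be induced by the inclusions. Let $w'\colon D+C+Q\to Q$ be given by $s_R\pi_R$ on $D$, by $s_S\pi_S$ on $C$, and by the identity on $Q$. Then $w'(D)=s_R(M)$ and $w'(C)=s_S(N^-)$.

The morphisms $\pi_Rw$ and $\pi_Rw'$ have the same component on $D$, and this component factors through $M$. Their restrictions to $C+Q$ agree after composition with $c_R$, because $c_R\pi_Rs_S\pi_S=b=c_R\pi_R$. So $\pi_Rw=\pi_Rw'$ on $(C+Q)\flat D$. Similarly, $\pi_Sw$ and $\pi_Sw'$ have the same component on $C$, which factors through $N^-$, and $d_S\pi_Ss_R\pi_R=b=d_S\pi_S$. So $\pi_Sw=\pi_Sw'$ on $(D+Q)\flat C$.

Thus $w=w'$ on the intersection of $(C+Q)\flat D$ and $(D+Q)\flat C$. This intersection contains $D\diamond C$ and $D\diamond C\diamond Q$, and the result follows by taking images.
\end{proof}

Let $\Omega=M\times_LN$ be the pullback of $\mu$ and $\nu$, with projections $p_M$ and $p_N$. By Lemma~\ref{lem:induced}, both $\mu\xi^N_M$ and $\nu\xi^M_N$ agree with $\cop{\mu}{\nu}$ on $M\diamond N$. So the two actions restrict to a morphism
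\[
h=\langle\xi^N_M,\xi^M_N\rangle\colon M\diamond N\to\Omega.
\]

\begin{prop}\label{prop:higgins}
The kernel of $p\colon D=N\rtimes M\to M\bowtie N$ is $[D,C]$. The pullback of $l_M$ and $l_N$ is the image of $h$.
\end{prop}
\begin{proof}
Suppressing the inclusions $M\leq R$ and $N\leq S$, we consider the morphisms
\[
\alpha=s_Rp_M,\qquad\beta=s_Sp_N,\qquad\tau=\langle p_M,\iota p_N\rangle
\]
from $\Omega$ to $D$. Note that $\tau$ is a monomorphism. We first claim that, for all $f\colon U\to\Omega$ and $g\colon D\to Z$,
\begin{equation}\label{eq:difference}
g\alpha f=g\beta f\quad\Longleftrightarrow\quad g\tau f=0.
\end{equation}
Define $\theta\colon\Omega\times\Omega\to D$ by $\theta((m,n),(m',n'))=(m,\iota(n)*n')$. This makes sense because $c_S\iota(n)=0=d_S(n')$ and $d_S\iota(n)=\nu(n)=\mu(m)$. The groupoid laws give
\[
\theta\langle1,0\rangle=\tau,\qquad\theta\langle0,1\rangle=\beta,\qquad\theta\langle1,1\rangle=\alpha.
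\]
Put $g'=g\theta\circ(f\times f)\colon U\times U\to Z$. The morphisms $g'$ and $g\beta f\pi_2$ agree on $\langle0,1\rangle$, which is jointly epimorphic with $\langle1,1\rangle$ and also with $\langle1,0\rangle$. So each side of~\eqref{eq:difference} is equivalent to $g'=g\beta f\pi_2$. This proves the claim.

A morphism $g\colon D\to Z$ factors through $p$ if and only if $g\sigma_N$ coequalises $k_{N,M}$ and $i_M\xi^N_M$. These two morphisms agree on $M\leq N\flat M$, so it suffices to test this on $M\diamond N$. There $\sigma_Nk_{N,M}=\beta h$ and $\sigma_Ni_M\xi^N_M=\alpha h$. Hence $p$ is the coequaliser of $\alpha h$ and $\beta h$. By~\eqref{eq:difference}, it is the cokernel of $\tau h$.

Next, consider the morphism $M+N\to Q$ given by $s_R$ on $M$ and by $s_S\iota$ on $N$. Its composites with $\pi_R$ and $\pi_S$ are $\cop{k}{e_R\nu}$ and $\iota\circ\cop{e_S\mu}{k}$. On $M\diamond N$ these restrict to $\xi^N_M$ and $\iota\xi^M_N$, so the morphism itself restricts to $\tau h$. By Lemma~\ref{lem:DC}, the image of $\tau h$ is therefore $[D,C]$. This subobject is contained in $D$ and normal in $D\vee C$, hence normal in $D$. It follows that $\Ker(p)=[D,C]$.

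By Corollary~\ref{cor:initial}, the pullback of $l_M$ and $l_N$ is contained in $\Omega$, so it is the equaliser of $l_Mp_M=p\alpha$ and $l_Np_N=p\beta$. By~\eqref{eq:difference} this equaliser is $\tau^{-1}([D,C])$, which is the image of $h$.
\end{proof}

\subsection{The Peiffer product of Cigoli, Mantovani and Metere}
Exchanging the roles of $R$ and $S$, we obtain a reflexive graph $Q'=S\times_LR$, with morphisms $s'_S=\langle1,e_Rc_S\rangle$ and $s'_R=\langle e_Sd_R,1\rangle$. The coproduct of $R$ and $S$ as reflexive graphs over $L$ is the pushout $T=R+_LS$ of $e_R$ and $e_S$. There are regular epimorphisms $t\colon T\to Q$ and $t'\colon T\to Q'$, induced by $(s_R,s_S)$ and by $(s'_R,s'_S)$. The Peiffer product of~\cite[Section~3]{CMM17} is the precrossed module corresponding to the pushout of $t$ and $t'$, which is $Q/t(\Ker(t'))$. We denote it by $M\bowtie_LN$.

\begin{thm}\label{thm:coproduct}
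In any semi-abelian category, $M\bowtie_LN$ is a crossed module, and it is the coproduct of $\mu$ and $\nu$ in $\XMod_L(\A)$. Its domain is $(N\rtimes M)/[D,C]^{\Sm}$.
\end{thm}
\begin{proof}
The normal subobject $[D,C]^{\Sm}$ is contained in $D\wedge C$. So $Z=Q/[D,C]^{\Sm}$ is a reflexive graph over $L$, in which the kernels of $d$ and $c$ are the images of $D$ and~$C$. By (C1) and (C5), it is a groupoid.

Let $f\colon R\to Z'$ and $g\colon S\to Z'$ be morphisms of reflexive graphs over $L$, where $Z'$ is a groupoid. Then $(x,y)\mapsto f(x)*g(y)$ is a morphism of reflexive graphs $Q\to Z'$. It restricts to $f$ and $g$ along $s_R$ and $s_S$, and it is the only morphism which does so. By (C1) and (C5), it vanishes on $[D,C]^{\Sm}$. Hence $Z$ is the coproduct of the groupoids $R$ and $S$.

It remains to show that $t(\Ker(t'))=[D,C]^{\Sm}$. The composition in $Z$ also yields a morphism $Q'\to Z$ which extends the coproduct inclusions of $R$ and $S$. So the composite $T\to Q\to Z$ factors through $t'$, and $t(\Ker(t'))\leq[D,C]^{\Sm}$.

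For the converse, view $M\leq R$ and $N^-\leq S$ as subobjects of $T$. The projection $Q'\to S$ vanishes on $t'(M)$, and the projection $Q'\to R$ vanishes on $t'(N^-)$. By~(C1), both projections vanish on $t'([M,N^-])$ and on $t'([M,N^-,T])$. So $[M,N^-]$ and $[M,N^-,T]$ lie in $\Ker(t')$. By Lemma~\ref{lem:DC}, their images under $t$ are $[D,C]$ and $[D,C,Q]$.
\end{proof}

Thus the difference between $M\bowtie N$ and $M\bowtie_LN$ is the difference between the Higgins commutator and the Smith commutator of $D$ and $C$. Recall that $\A$ satisfies \NH\ when the Higgins commutator of any two normal subobjects is normal~\cite{CGVdL15a}. The conjunction of \SH\ and \NH\ is equivalent to the condition
\begin{equation}\label{eq:SHNH}
[K,H,E]\leq[K,H]\qquad\text{for all $E$ and all normal $K$, $H\leq E$.}
\end{equation}
Indeed, \eqref{eq:SHNH} implies both conditions by (C4), and for the converse one applies \SH\ in $E/[K,H]$.

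\begin{thm}\label{thm:sharp}
Let $\A$ be a semi-abelian category. In the following statements, $\mu\colon M\to L$ and $\nu\colon N\to L$ range over all pairs of coterminal crossed modules in $\A$.
\begin{enumerate}
\item[(a)] $\A$ satisfies \NH\ if and only if there always is an action of $L$ on $M\bowtie N$ for which $l_M$ and $l_N$ are equivariant. The action can then be chosen so that $\varphi\colon M\bowtie N\to L$ is a precrossed module.
\item[(b)] $\A$ satisfies \SH\ and \NH\ if and only if $M\bowtie N$ always admits an $L$-crossed module structure for which $l_M$ and $l_N$ are morphisms in $\XMod_L(\A)$. In that case $M\bowtie N\cong M\bowtie_LN$ is the coproduct of $\mu$ and $\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Under \NH, the commutator $[D,C]$ is normal in $Q$. So $Q/[D,C]$ is a reflexive graph over $L$ which receives morphisms from $R$ and $S$. By Proposition~\ref{prop:higgins}, the corresponding precrossed module has domain $M\bowtie N$, and these morphisms restrict to $l_M$ and $l_N$. Its boundary is $\varphi$, by the uniqueness in Corollary~\ref{cor:initial}.

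Conversely, let $M$ and $N$ be normal subobjects of $L$, viewed as crossed modules via conjugation. Then $\Omega=M\wedge N$, and the image of $h$ is $[M,N]$. By Proposition~\ref{prop:higgins}, $[M,N]$ is the pullback of $l_M$ and $l_N$. Pullbacks of $L$-actions are computed in $\A$. So if $l_M$ and $l_N$ are equivariant, then the conjugation action of $L$ on $M$ restricts to $[M,N]$. This gives $[[M,N],L]\leq[M,N]$, and $[M,N]$ is normal in $L$ by (C3).

(b) If~\eqref{eq:SHNH} holds, then $[D,C]^{\Sm}=[D,C]$, and we conclude by Proposition~\ref{prop:higgins} and Theorem~\ref{thm:coproduct}.

Conversely, suppose that $M\bowtie N$ admits a crossed module structure as stated. Then Theorem~\ref{thm:coproduct} yields a morphism $D/[D,C]^{\Sm}\to M\bowtie N$. Its composite with the quotient map from $D$ agrees with $p$ on $M$ and on $N$, so it is $p$. Hence $[D,C,Q]\leq\Ker(p)=[D,C]$. Now take for $M$ and $N$ normal subobjects of $L$, and apply $b\colon Q\to L$. Since $b(D)=M$, $b(C)=N$ and $b(Q)=L$, we obtain $[M,N,L]\leq[M,N]$. This is~\eqref{eq:SHNH}.
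\end{proof}

\begin{ex}
Algebraically coherent categories satisfy \SH\ and \NH~\cite{CGVdL15b}. Heyting semilattices satisfy both conditions without being algebraically coherent~\cite{GGHVV25}. So Theorem~\ref{thm:sharp}(b) applies to strictly more categories than the corresponding statement in~\cite{dMVdL20}.

The variety of non-associative $\K$-algebras satisfies \SH, but not \NH; compare~\cite{CGVdL15a}. For instance, let $L$ have basis $m$, $n$, $x$, $y$, $z$, where the only non-zero products of basis vectors are $mn=y$ and $yx=z$. The ideals $M=\K m+\K y+\K z$ and $N=\K n+\K y+\K z$ have commutator $[M,N]=\K y$, which is not an ideal of~$L$. By the proof of Theorem~\ref{thm:sharp}(a), no action of $L$ on $M\bowtie N$ makes both $l_M$ and $l_N$ equivariant. Thus the final question of~\cite{dMVdL20} has a negative answer, even under~\SH.
\end{ex}

\section{More than two objects}\label{sec:families}

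Consider objects $M_1$, \dots, $M_n$, where $n\geq2$. Let $F$ be their coproduct, let $F_i$ be the coproduct of all of them except $M_i$, and let $F_{ij}$ be the coproduct of all of them except $M_i$ and $M_j$.

\begin{defi}
A \emph{system of mutual actions} consists of an action $\xi_i$ of $F_i$ on $M_i$ for each $i$. It is \emph{induced} by crossed modules $(\mu_i\colon M_i\to L,\xi^L_i)$ when each $\xi_i$ is the pullback of $\xi^L_i$ along the morphism $F_i\to L$ with components $\mu_j$.
\end{defi}

For groups, such a system is just a choice of an action of $M_j$ on $M_i$ for all $i\neq j$. In general it contains more information: the action $\xi_1$ in Example~\ref{ex:three} is non-trivial, although it is trivial on each summand.

Let $\gamma_i$ be the coproduct action of $F=F_i+M_i$ on $M_i$, and let $K_i$ be the kernel of $F\to M_i\rtimes F_i$. Put $P=F/(K_1\vee\cdots\vee K_n)$. For $i\neq j$, let $T_{ij}=(F_j\flat M_j)+F_{ij}$. The inclusions of its two summands into $F$ define $u_{ij}\colon T_{ij}\to F$, and we also have
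\[
v_{ij}=\xi_j+1\colon T_{ij}\to M_j+F_{ij}=F_i.
\]
We consider the equation
\begin{equation}\tag{$\mathrm{BL}_{ij}$}\label{eq:BLij}
u_{ij}^*\gamma_i=v_{ij}^*\xi_i.
\end{equation}
The summand $F_{ij}$ plays the role of a set of parameters. We call the pullback of~\eqref{eq:BLij} to $F_j\flat M_j$ the \emph{parameter-free} equation. When $n=2$ we have $F_{ij}=0$, and both versions are~\eqref{eq:BL}.

\begin{thm}\label{thm:families}
For a system of mutual actions in any semi-abelian category, the following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{eq:BLij} holds for all $i\neq j$;
\item[(ii)] the system is induced by crossed module structures on the morphisms $M_i\to P$;
\item[(iii)] the system is induced by crossed modules over some object $L$.
\end{enumerate}
Under \SH, the parameter-free equations suffice in {\rm(i)}.
\end{thm}
\begin{proof}
Assume (i) and fix $i$. For $j\neq i$, we have $K_j\leq u_{ij}(\Ker(v_{ij}))$ by~\eqref{eq:kernel}. The image of $u_{ij}$ contains $M_j$ and $F_{ij}$, hence it contains $F_i$. By Proposition~\ref{prop:key}, $\gamma_i$ descends to $F/K_j$. Under \SH, the same proposition gives this conclusion from the parameter-free equation, with $T=F_j\flat M_j$ and $v=\xi_j$.

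Since $\gamma_i$ also descends to $F/K_i$, Lemma~\ref{lem:descent} shows that it descends to an action $\zeta_i$ of $P$. The pullback of $\zeta_i$ along $M_i\rtimes F_i\to P$ is the conjugation action. By Lemma~\ref{lem:quotient}, $\zeta_i$ makes $M_i\to P$ a crossed module, and its pullback to $F_i$ is $\xi_i$. This proves (ii), which clearly implies (iii).

Assume (iii), and let $\varphi\colon F\to L$ have components $\mu_j$. By Lemma~\ref{lem:induced}, we have $\gamma_i=\varphi^*\xi^L_i$ and $\varphi\circ k_{F_j,M_j}=\mu_j\xi_j$. The second equality gives $\varphi u_{ij}=\varphi|_{F_i}\circ v_{ij}$. Pulling back $\xi^L_i$ along both sides, we find~\eqref{eq:BLij}.
\end{proof}

Two is the largest number of objects for which the parameter-free equations suffice in every semi-abelian category. We show this for $n=3$; for larger $n$, add zero objects.

\begin{ex}\label{ex:three}
In the variety $\mathcal{V}$ of Example~\ref{ex:two}, take $M_1=\K a$, $M_2=\K y$ and $M_3=\K x$, all with $t=0$. Let $M_2\times M_3$ act on $M_1$ so that the only non-zero product of basis vectors in the semi-direct product is $t(x,y,a)=a$. Let $M_1\times M_3$ act on $M_2$ so that the only such product is $t(x,x,y)=y$. Define $\xi_1$ and $\xi_2$ by pulling back these actions to $F_1$ and $F_2$, and let $\xi_3$ be trivial.

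Write $\lambda_x$, $\lambda_y\colon F\to\K$ for the coefficients of $x$ and $y$ in the image under $F\to M_1\times M_2\times M_3$. Then $\gamma_3$ is trivial, while $\gamma_1$ and $\gamma_2$ are given, for $w$, $w'\in F$, by
\[
t(w,w',a)=\lambda_x(w)\lambda_y(w')a\qquad\text{and}\qquad t(w,w',y)=\lambda_x(w)\lambda_x(w')y,
\]
all other mixed products being zero. The ideal $F_j\flat M_j$ contains $M_j$. On it, $\lambda_x$ vanishes unless $j=3$, and $\lambda_y$ vanishes unless $j=2$. So for $(i,j)\neq(2,3)$, both sides of the parameter-free equation are trivial actions. For $(i,j)=(2,3)$ the equation holds because $\xi_3(w)=\lambda_x(w)x$.

The element $w_0=y-t(x,x,y)$ of $F$ lies in $K_2$. If the system were induced by crossed modules, then by Lemma~\ref{lem:induced} the action $\gamma_1$ would be a pullback along a morphism which vanishes on $w_0$. This would force $t(x,w_0,a)=0$. But $\lambda_y(w_0)=1$, so that $t(x,w_0,a)=a$.
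\end{ex}

\end{document}
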